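\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Tri}{\mathrm{Tri}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Automorphisms of the difference affine plane in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of characteristic zero with an automorphism $\sigma$. We prove that every automorphism of the ring of difference polynomials in two variables over $k$ is tame, and that the automorphism group is the amalgamated product of its affine and triangular subgroups. This is the difference analogue of the Jung--van der Kulk theorem. We also show that tameness fails in every positive characteristic, and that the difference analogue of the Abhyankar--Moh--Suzuki theorem fails over every field.
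\end{abstract}

\keywords{Difference polynomials, tame automorphisms, Frobenius, logarithmic vector fields, lifting steps}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

Let $k$ be a field. By the theorem of H.~Jung and W.~van der Kulk (cf.\ \cite{Ju}, \cite{vdK}), every automorphism of $k[x,y]$ is \emph{tame}, that is, a composite of affine and triangular automorphisms. The same holds for the free associative algebra of rank two, by the work of L.~Makar-Limanov and A.~Czerniakiewicz (cf.\ \cite{ML}, \cite{Cz}), and for the free Poisson algebra of rank two in characteristic zero (cf.\ \cite{MTU}). For polynomial rings with operators the answer can be negative. B.~Duisengaliyeva, A.~Naurazbekova and U.~Umirbaev described the tame automorphisms of differential polynomial rings in two variables as an amalgamated product, and found a wild automorphism as soon as there are two commuting derivations (cf.\ \cite{DNU}).

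Suppose now that the operator is an automorphism $\sigma$. The ring to be considered is
\[
k\{x,y\}:=k[x_i,y_i\;:\;i\in\mathbb Z]\;,\qquad \sigma(x_i)=x_{i+1}\;,\quad\sigma(y_i)=y_{i+1}\;,
\]
and the tame automorphisms are the composites of
\begin{equation}\label{gen}
(x,y)\mapsto(y,x)\;,\qquad (x,y)\mapsto(a\,\sigma^i(x),y)\;,\qquad (x,y)\mapsto(x,y+g(x))\;,
\end{equation}
where $a\in k^\times$, $i\in\mathbb Z$, and $g$ is a difference polynomial in one variable. If $k$ is infinite and $\sigma$ is trivial on $k$, an automorphism of $k\{x,y\}$ is a cellular automaton on $(k^2)^{\mathbb Z}$ which, together with its inverse, has a polynomial local rule. In signal processing this is a two-channel filter bank with perfect reconstruction, and the last map in \eqref{gen} is a \emph{lifting step}. For linear rules, tameness follows from the Euclidean algorithm in $k[\sigma^{\pm1}]$: this is the factorization theorem of I.~Daubechies and W.~Sweldens (cf.\ \cite{DS}). For automata on finite alphabets there is a related decomposition, due to J.~Kari (cf.\ \cite{Ka}). To our knowledge, tameness was not known for non-linear polynomial rules.

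In this paper we prove that \emph{every automorphism of $k\{x,y\}$ is tame if $k$ has characteristic zero}, whatever the action of $\sigma$ on $k$ (cf.\ Theorem \ref{main}). It follows that the automorphism group is an amalgamated product, and that an automorphism and its inverse have the same degree. The hypothesis on the characteristic is necessary (cf.\ Proposition \ref{wild}). Moreover, in contrast with the theorem of S.~Abhyankar, T.~T.~Moh and M.~Suzuki (cf.\ \cite{AM}, \cite{Su}), the difference plane contains a line which is not a coordinate line, even in characteristic zero (cf.\ Proposition \ref{line}).

The proof goes through characteristic $p$. A theorem of E.~Hrushovski (cf.\ \cite{Hr}) allows us to replace $\sigma$ by a Frobenius map. A difference automorphism then becomes a finite radicial endomorphism of the ordinary plane. Those of degree $p$ were classified by R.~Ganong (cf.\ \cite{Ga}), but we need arbitrary degrees. The kernel of the differential of such an endomorphism is a vector field which lowers a certain degree function, and we show that this forces it to be triangular in suitable coordinates. That statement plays the role of Rentschler's theorem on locally nilpotent derivations (cf.\ \cite{Re}). We obtain it by comparing the number of zeros of the vector field with the slopes of its order of vanishing along a tree of blow-ups.

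\subsection*{Plan of the article}
Section \ref{s1} fixes the notation. In section \ref{s2} we describe the tame subgroup and give the two counterexamples. In section \ref{s3} we prove the local inequality between slopes and zeros (cf.\ Corollary \ref{ineq}), and in section \ref{s4} we apply it to derivations of the plane. Section \ref{s5} treats radicial endomorphisms. In section \ref{s6} we return to characteristic zero and prove the main theorem. The point to be checked there is that the changes of variables found in characteristic $p$ come from difference polynomials: for instance, $x^{q-1}$ corresponds to $\sigma(x)/x$ and must not occur.

\section{Generalities and Notation}\label{s1}

\subsection{Difference polynomials}
A \emph{difference field} is a field $k$ with an automorphism $\sigma$. We set $R:=k\{x,y\}$ as above, with $x=x_0$ and $y=y_0$, and we define $k\{t\}$ in the same way. For an element $f$ of one of these rings we write $f_i:=\sigma^i(f)$. We denote by $\deg f$ the total degree in all the variables, and by $f^{\tp}$ the homogeneous part of highest degree. Morphisms are $k$-linear and commute with $\sigma$.

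A pair $(u,v)\in R^2$ is a \emph{coordinate system} if $x\mapsto u$, $y\mapsto v$ defines an automorphism of $R$. Its entries are then called \emph{coordinates}. We identify automorphisms with coordinate systems, compose them by substitution, and set $\deg(u,v):=\max(\deg u,\deg v)$. We also set
\[
R_+(u,v):=k[u_i,v_i\;:\;i\geq0]\;.
\]

\begin{lemma}\label{shifts}
Let $f\in R$ and $g\in k\{t\}$ be non-constant. Let $i\leq j$ (resp.\ $i'\leq j'$) be the least and the greatest index of a variable occurring in $g$ (resp.\ $f$). Then the least and the greatest index of a variable occurring in $g(f)$ are $i+i'$ and $j+j'$. In particular the $f_l$, $l\in\mathbb Z$, are algebraically independent.
\end{lemma}
\begin{proof}
The polynomial $f_j$ involves a variable of index $j+j'$, which occurs in no $f_l$ with $l<j$. This gives the algebraic independence by induction, and then shows that this variable occurs in $g(f)$. The least index is treated in the same way.
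\end{proof}

\subsection{Frobenius fields}
For a power $q>1$ of a prime $p$, let $K_q$ be the field $\overline{\mathbb F}_p$ with the automorphism $a\mapsto a^q$.

\begin{theorem}[cf.\ \cite{Hr}]\label{Hru}
Every difference field embeds in a difference field $\Omega$ satisfying all the first order sentences, in the language of difference rings, which hold in $K_q$ for all sufficiently large $q$.
\end{theorem}

One takes for $\Omega$ an existentially closed extension (cf.\ \cite{CH}). The geometric estimate on which the theorem rests is also proved in \cite{SV}.

\subsection{Degree functions}
In sections \ref{s3}, \ref{s4} and \ref{s5}, $\kappa$ is an algebraically closed field and $S:=\kappa[x,y]$ is the ordinary polynomial ring. Derivations are $\kappa$-linear.

\begin{definition}
A \emph{degree function} on $S$ is a function $\delta$ such that $-\delta$ is a positive multiple of a divisorial valuation of $\Frac(S)/\kappa$, and $\delta(f)>0$ for all non-constant $f\in S$. A derivation $\xi$ of $S$ \emph{lowers} $\delta$ if $\delta(\xi f)<\delta(f)$ for all $f\neq0$ in $S$. It is \emph{primitive} if $\xi x$ and $\xi y$ are coprime.
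\end{definition}

If $\xi$ lowers $\delta$, the same inequality holds for all $f\in\Frac(S)^\times$, because $f\mapsto\xi f/f$ takes products to sums.

\section{The tame subgroup and two counterexamples}\label{s2}

In this section $k$ has any characteristic.

\subsection{Affine and triangular automorphisms}
Let $k[\sigma^{\pm1}]$ be the skew Laurent polynomial ring. It is a domain, and its units are the $a\sigma^i$ with $a\in k^\times$. Let $\Aff$ be the group of the automorphisms
\begin{equation}\label{aff}
(Px+Qy+a,\;P'x+Q'y+a')\;,\qquad
\begin{pmatrix}P&Q\\P'&Q'\end{pmatrix}\in GL_2(k[\sigma^{\pm1}])\;,\quad a,a'\in k\;.
\end{equation}
If an entry of such a matrix is zero, the other entry of its row and the other entry of its column are units. Let $\Tri$ be the group of the automorphisms $(Px+a,\,Q'y+g(x))$, where $P,Q'$ are units, $a\in k$, and $g\in k\{t\}$. The maps \eqref{gen} lie in $\Aff\cup\Tri$. The following lemma is proved by the classical degree argument (compare \cite{DNU}).

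\begin{lemma}\label{words}
Let $s\geq1$. Let $\tau_1,\ldots,\tau_s\in\Tri\setminus\Aff$, let $\alpha_0\in\Aff$, and let $\alpha_1,\ldots,\alpha_{s-1}\in\Aff\setminus\Tri$. Set $(u,v):=\tau_s\alpha_{s-1}\cdots\alpha_1\tau_1\alpha_0(x,y)$. Then
\[
\deg u<\deg v=\prod_i\deg\tau_i\;,\qquad v^{\tp}\in k\{u^{\tp}\}\;.
\]
In particular the group generated by $\Aff$ and $\Tri$ is their amalgamated product over $\Aff\cap\Tri$.
\end{lemma}
\begin{proof}
Let $(f,f')$ be a coordinate system. If $\deg f\geq\deg f'$ and $\tau\in\Tri\setminus\Aff$, the first entry of $\tau(f,f')$ has top form $Pf^{\tp}$. By Lemma \ref{shifts} the second has top form $g^{\tp}(f^{\tp})$, of degree $\deg\tau\cdot\deg f>\deg f$. If $\deg f<\deg f'$ and $\alpha\in\Aff\setminus\Tri$, then $Q\neq0$ in \eqref{aff}. So the first entry of $\alpha(f,f')$ has degree $\deg f'$, and the second has degree at most $\deg f'$. The formulas follow by induction. Since an element of $\Aff$ does not change the degree of a pair, no non-empty reduced word is the identity.
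\end{proof}

\subsection{A wild automorphism in characteristic $p$}
The next example is modelled on Cohn's non-elementary matrix (cf.\ \cite{Co}), with the $p$-th power map and $1+\sigma$ as the two variables.

\begin{proposition}\label{wild}
Let $k$ have characteristic $p>0$, and let $w:=y_0^p+x_0+x_1$. Then
\[
(u,v):=(x+w^p,\;y-w_0-w_1)
\]
is an automorphism which is not in the group generated by $\Aff$ and $\Tri$.
\end{proposition}
\begin{proof}
The substitution fixes $w$, so its inverse is $(x-w^p,\,y+w_0+w_1)$. One has $u^{\tp}=y_0^{p^2}$ and $v^{\tp}=-y_0^p-y_1^p$. Suppose that $(u,v)=\alpha(u',v')$, with $\alpha$ as in \eqref{aff} and $(u',v')$ as in Lemma \ref{words}. Then $\deg v'=p^2>\deg v$, so $Q'=0$, and $P',Q$ are units. Hence $u^{\tp}\in k\{v^{\tp}\}$. This contradicts Lemma \ref{shifts}, since $v^{\tp}$ involves two indices and $u^{\tp}$ only one.
\end{proof}

\subsection{A line which is not a coordinate line}

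\begin{proposition}\label{line}
In $k\{t\}$ set $X:=t_0t_1$ and $Y:=t_0+X_3X_6t_1t_4$. The morphism $R\to k\{t\}$ given by $x\mapsto X$, $y\mapsto Y$ is surjective, and its kernel $\mathfrak p$ is not generated by the shifts of a coordinate.
\end{proposition}
\begin{proof}
Let $W:=x_1x_3^2x_6$ and $Z:=x_2y_0-W$. Since $X_2t_1t_4=X_1X_3$, the image of $Z$ is $X_2t_0$. Hence $y_0-Z_1Z_4$ is sent to $t_0$, and the morphism is surjective. Moreover
\[
F:=Z_0Z_1-x_0x_2x_3\;\in\;\mathfrak p\;.
\]
Let $B:=k\{x\}$ and $K:=\Frac(B)$. The polynomial $F$ is irreducible in $K[y_0,y_1]$, being the equation of a hyperbola. It is primitive over $B$, since the coefficients $-x_2W_1$ of $y_0$ and $-x_3W_0$ of $y_1$ are coprime. The monomials $t_0$ and $X_i$, $i\in\mathbb Z$, are algebraically independent, hence so are $Y_0$ and the $X_i$. Therefore
\[
\mathfrak p\cap B[y_0]=0\;,\qquad \mathfrak p\cap B[y_0,y_1]=F\cdot B[y_0,y_1]\;.
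\]

Suppose that $\mathfrak p$ is generated by the shifts of a coordinate $f$. After shifting, the least and the greatest index of a variable $y_i$ occurring in $f$ are $0$ and some $r\geq1$. The polynomial $f$ is irreducible, and its partial derivatives generate the unit ideal. Since $F$ vanishes to order at least two at the origin, $F$ does not divide $f$. So $r\geq2$.

In an algebraically closed extension of $K$, choose $\eta_0,\ldots,\eta_{r-1}$ algebraically independent over $K$, and choose $\eta_r$ with $f(\eta_0,\ldots,\eta_r)=0$. This is a generic point of the hypersurface $f=0$. As $f$ involves $y_0$, the elements $\eta_1,\ldots,\eta_r$ are again algebraically independent. Continuing with $f_1,f_2,\ldots$, and symmetrically with $f_{-1},f_{-2},\ldots$, we obtain a common zero $(\eta_i)_{i\in\mathbb Z}$ of all the $f_i$. But $F(\eta_0,\eta_1)\neq0$, a contradiction.
\end{proof}

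\section{Slopes of a logarithmic vector field}\label{s3}

\subsection{Definition of the slopes}\label{setting}
Let $X$ be a surface over $\kappa$, let $P$ be a smooth point of $X$, and let $(h,z)$ be local coordinates at $P$. We work in a neighbourhood of $P$, and we set $E_0:=\{h=0\}$. Let
\[
\eta=a\,h\partial_h+a'\,\partial_z\;,\qquad a,a'\in\mathcal O_{X,P}\;,\qquad I:=\dim_\kappa\mathcal O_{X,P}/(a,a')<\infty\;.
\]
Let $\pi:Y\to X$ be a composite of blow-ups of points above $P$. Let $D=\sum_jE_j$ be the reduced inverse image of $E_0$, where $E_0$ also denotes the strict transform. We set $N_j:=\ord_{E_j}(h)$, and we denote by $\mu_j\in\mathbb Z$ the order along $E_j$ of $\eta$, viewed as a rational section of $T_Y(-\log D)$. Thus $N_0=1$ and $\mu_0=0$.

The dual graph of $D$ is a tree, which we orient away from $E_0$. For an edge $e$ from $E_i$ to $E_j$ we set
\begin{equation}\label{slopes}
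\ell_e:=\frac1{N_iN_j}\;,\qquad g_e:=\gcd(N_i,N_j)\;,\qquad s_e:=\mu_jN_i-\mu_iN_j\;\in\;g_e\mathbb Z\;.
\end{equation}
We call $\ell_e$ the \emph{length} of $e$. This is the parametrization by skewness of \cite{FJ}. The integer $s_e$ is the \emph{slope} on $e$ of the function $j\mapsto\mu_j/N_j$.

\subsection{Counting zeros}
As a section of $T_Y(-\log D)\otimes\mathcal O_Y(-\sum\mu_jE_j)$, the field $\eta$ has isolated zeros above $P$. Let $I(Y)$ be the sum of their multiplicities.

\begin{proposition}\label{count}
One has $I=I(Y)+\sum_e s_e(s_e+g_e)\ell_e$.
\end{proposition}
\begin{proof}
We use Noether's formula in the following form. Let $f,f'$ be coprime germs at a point $Q$, of orders at least $\nu,\nu'$, with equality for one of them. Let $\epsilon$ denote a local equation of the exceptional curve of the blow-up of $Q$. Then the intersection multiplicity of $f$ and $f'$ at $Q$ is $\nu\nu'$ plus the sum of those of $f/\epsilon^{\nu}$ and $f'/\epsilon^{\nu'}$ at the points above $Q$.

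The proposition is trivial for $Y=X$. We check that its right hand side is unchanged when a point $Q$ above $P$ is blown up.

Assume first that $Q$ lies on a single component $E_i$. In local coordinates $(h',z')$ with $E_i=\{h'=0\}$, write $\eta=h'^{\mu_i}(f\,h'\partial_{h'}+f'\partial_{z'})$, and set $\nu:=\min(\ord_Qf,\ord_Qf'-1)$. The new logarithmic tangent sheaf has the local basis $h'\partial_{h'}$, $\epsilon\,\partial_{z'}$. So the new curve has $N=N_i$ and $\mu=\mu_i+\nu$, and the new section has components $f/\epsilon^{\nu}$ and $f'/\epsilon^{\nu+1}$. Hence $I(Y)$ decreases by $\nu(\nu+1)$. (If $\nu=-1$, there is no zero before or after the blow-up.) The new edge has $s=\nu N_i$, $g=N_i$ and $\ell=N_i^{-2}$, so it contributes $\nu(\nu+1)$.

Assume now that $Q=E_i\cap E_j$ corresponds to an edge $e$. The new logarithmic tangent sheaf is the pull-back of the old one. If $\nu$ is the order of the section at $Q$, the new curve has $N=N_i+N_j$ and $\mu=\mu_i+\mu_j+\nu$, and $I(Y)$ decreases by $\nu^2$. The edge $e$ is replaced by two edges with the same $g_e$, with lengths $1/(N_iN)$ and $1/(N_jN)$, and with slopes $s_e+\nu N_i$ and $s_e-\nu N_j$. Hence $\sum sg\ell$ is unchanged, and $\sum s^2\ell$ increases by $\nu^2$.
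\end{proof}

\begin{corollary}\label{ineq}
Let $E_r$ be a component of $D$ with $\mu:=\mu_r/N_r>0$, and let $d$ be the length of the path from $E_0$ to $E_r$. Then
\[
I\geq2\mu\;,\qquad I\geq\mu+\frac{\mu^2}{d}\;.
\]
\end{corollary}
\begin{proof}
Since $g_e$ divides $s_e$, every term in Proposition \ref{count} is non-negative. We keep only the edges of the path with $s_e>0$. For these edges $\sum s_e\ell_e\geq\mu$, $\sum\ell_e\leq d$, and $I\geq\sum(s_e^2+s_e)\ell_e$. The first inequality follows from $s_e\geq1$, and the second from the Cauchy--Schwarz inequality.
\end{proof}

\section{Derivations lowering a degree function}\label{s4}

\begin{proposition}\label{triangular}
Let $\delta$ be a degree function on $S$ with $\delta(x)\leq\delta(y)$, and let $\xi$ be a primitive derivation lowering $\delta$. Then one of the following holds:
\begin{enumerate}
\item $\delta(y-\lambda x^m)<\delta(y)$ for some $\lambda\in\kappa^\times$ and some integer $m\geq1$;
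\item $\xi x\in\kappa$ and $\xi y\in\kappa[x]$.
\end{enumerate}
\end{proposition}
\begin{proof}
We rescale $\delta$ so that $b:=\delta(x)$ and $c:=\delta(y)$ are coprime integers. Let $w$ be the weighted degree with $w(x)=b$ and $w(y)=c$, so that $\delta\leq w$ on $S$. Set
\[
\gamma:=\max(\,w(\xi x)-b\,,\;w(\xi y)-c\,)\;.
\]
If $\gamma<0$, then (2) holds. It also holds if $\xi x$ or $\xi y$ is zero, because $\xi$ is primitive. We assume that $\gamma\geq0$, that $\xi x,\xi y\neq0$, and that (1) fails, and we look for a contradiction.

Since $\xi$ lowers $\delta$ and $\gamma\geq0$, we have $\delta\neq w$. So $\delta(F)<w(F)$ for some weighted homogeneous $F$. By factoring $F$ we find $\lambda\in\kappa^\times$ with $\delta(y^b-\lambda x^c)<bc$. As (1) fails, $2\leq b<c$.

Let $X:=\mathbb P(1,b,c)=\mathbb A^2\cup E_0$ be the weighted projective plane. One has $w=-\ord_{E_0}$ and $E_0^2=1/bc$. Choose integers $i,j$ with $ib+jc=1$, and set
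\[
h:=x^{-i}y^{-j}\;,\qquad z:=y^bx^{-c}-\lambda\;.
\]
Then $\mathrm{Spec}\,\kappa[h,(z+\lambda)^{\pm1}]$ is a smooth open subset of $X$. On it $E_0=\{h=0\}$, and $x\partial_x,y\partial_y$ is a basis of $T_X(-\log E_0)$. Since $\delta(h)=-1$ and $\delta(z)<0$, the valuation $-\delta$ is centred at the point $P=\{h=z=0\}$. It is divisorial, so there are $\pi:Y\to X$ and $E_r$ as in section \ref{setting} such that $-\delta=\ord_{E_r}/N_r$. Let $d$ be the length of the path from $E_0$ to $E_r$. We need the following bound.

\begin{lemma}\label{depth}
One has $d\leq bc$.
\end{lemma}
\begin{proof}
The divisor $\pi^*E_0=\sum N_jE_j$ is orthogonal to the exceptional curves, and $(N_iE_i)\cdot(N_jE_j)=1/\ell_e$ for an edge $e=(i,j)$. Hence, for rational numbers $d_j$ with $d_0=0$,
\[
\Bigl(\sum_jd_jN_jE_j\Bigr)^2=-\sum_{e=(i,j)}(d_j-d_i)^2/\ell_e\;.
\]
Let $d_j$ be the length of the common part of the paths from $E_0$ to $E_j$ and to $E_r$. Then $G:=\sum d_jN_jE_j$ satisfies $G^2=-d$. The $\mathbb Q$-divisor $L:=\pi^*E_0-G/d$ is supported on $D$, its coefficient along $E_r$ is $0$, and
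\[
L^2=\frac1{bc}-\frac1d\;,\qquad L\cdot\pi^*E_0=\frac1{bc}>0\;.
\]
Suppose that $d>bc$. Since $\pi^*E_0$ is nef, the Riemann--Roch theorem on a resolution of $Y$ shows that a multiple of $L$ has two independent sections. One of them is a non-constant polynomial without pole along $E_r$. This contradicts the definition of a degree function.
\end{proof}

\emph{Continuation of the proof of Proposition \ref{triangular}.}
We apply section \ref{s3} to $\eta:=h^\gamma\xi$. Its components in the basis $x\partial_x,y\partial_y$ are local equations at $P$ of the effective divisors
\[
\mathrm{div}(\xi x)+(\gamma+b)E_0\;,\qquad \mathrm{div}(\xi y)+(\gamma+c)E_0\;.
\]
These have no common component, by primitivity and by the definition of $\gamma$. So $I$ is at most their intersection number:
\begin{equation}\label{bezout}
I\;\leq\;\frac{(\gamma+b)(\gamma+c)}{bc}\;=\;1+\theta\gamma+\frac{\gamma^2}{bc}\;,\qquad \theta:=\frac1b+\frac1c<1\;.
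\end{equation}

Let $(h',z')$ be local coordinates at a general point of $E_r=\{h'=0\}$. The components of $\xi$ in the basis $h'\partial_{h'},\partial_{z'}$ are $\xi h'/h'$ and $\xi z'$. Both vanish along $E_r$, because $\xi$ lowers $\delta$. Hence $\mu_r/N_r>\gamma$. By Corollary \ref{ineq} and Lemma \ref{depth},
\begin{equation}\label{lower}
I\geq2\gamma+1\;,\qquad I>\gamma+\frac{\gamma^2}{bc}\;.
\end{equation}
In particular $\eta$ vanishes at $P$. This means that the part of weight $\gamma+b$ of $\xi x$ and the part of weight $\gamma+c$ of $\xi y$ are divisible by $y^b-\lambda x^c$. One of them is non-zero, so $\gamma\geq bc-c>0$.

If $\gamma\leq bc$, then \eqref{bezout} gives $I\leq1+(\theta+1)\gamma<2\gamma+1$, against \eqref{lower}. If $\gamma>bc$, then \eqref{bezout} and \eqref{lower} give $1>(1-\theta)\gamma>bc-b-c$, which is impossible for $2\leq b<c$.
\end{proof}

\section{Radicial endomorphisms of the plane}\label{s5}

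In this section $\kappa$ has characteristic $p>0$. Let $u,v\in S$ be such that $f^Q\in\kappa[u,v]$ for all $f\in S$, for some $Q=p^a$ with $a\geq0$. We take $Q$ minimal. The elements $u,v$ are algebraically independent, and
\begin{equation}\label{deltap}
\delta(f):=\frac1Q\,\deg_{u,v}(f^Q)
\end{equation}
is a degree function on $S$. The same formula defines $\delta$ on $\kappa[u,v]^{1/Q}\supseteq S$.

\begin{lemma}\label{negative}
Assume that the Jacobian matrix of $(u,v)$ has rank one. Then a primitive derivation $\xi$ killing $u$ and $v$ lowers $\delta$.
\end{lemma}
\begin{proof}
Here $Q>1$. Let $B:=\kappa[u,v]^{1/Q}$. For $\partial\in\{\partial_u,\partial_v\}$ the formula $\Delta(f):=(\partial(f^Q))^{1/Q}$ defines a derivation $\Delta:S\to B$. It kills $u$ and $v$, and $\delta(\Delta f)\leq\delta(f)-1/Q$. For one of the two choices $\Delta\neq0$: otherwise every $f^Q$ would be a $p$-th power in $\kappa[u,v]$, against the minimality of $Q$.

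By the hypothesis on the rank, $\Delta=T\xi$ with $T\in\Frac(B)^\times$. The ring $B$ is normal and finite over $S$, so no prime of height one of $B$ contains both $\xi x$ and $\xi y$. Hence $T\in B$ and $\delta(T)\geq0$. Thus $\delta(\xi f)\leq\delta(\Delta f)<\delta(f)$.
\end{proof}

\begin{lemma}\label{leading}
Assume that $\delta(y-\lambda x^m)<\delta(y)$, with $\lambda\in\kappa^\times$ and $m\geq1$. Give $x,y$ the weights $1,m$. Then the leading form of $u$ or that of $v$ is a scalar multiple of $(y-\lambda x^m)^l$ for some $l\geq1$.
\end{lemma}
\begin{proof}
Let $a\in\kappa^\times$ be general, and let $\Lambda$ be the line $u+av=0$ in $\mathrm{Spec}\,\kappa[u,v]$. The polynomials $x^Q$, $y^Q$ and $(y-\lambda x^m)^Q$ of $\kappa[u,v]$ keep their degrees when restricted to $\Lambda$. The reduced curve $C=\{u+av=0\}\subset\mathrm{Spec}\,S$ is finite and radicial over $\Lambda$, so it has a single place at infinity. At this place $x$ has a pole and $y/x^m-\lambda$ vanishes. Hence the closure of $C$ in $\mathbb P(1,1,m)$ meets the curve at infinity only where $y=\lambda x^m$. The leading form of $u+av$ is therefore a scalar multiple of a power of $y-\lambda x^m$.

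If $u$ and $v$ have different weighted degrees, this proves the lemma for the one of larger degree. If the degrees are equal, we use two values of $a$.
\end{proof}

\begin{proposition}\label{radicial}
After possibly exchanging $x$ and $y$, one of the following holds:
\begin{itemize}
\item[(a)] $\delta(y-\lambda x^m)<\delta(y)$ for some $\lambda\in\kappa^\times$ and some $m\geq1$;
\item[(b)] $u$ and $v$ are killed by $\partial_y$, or by $\partial_x+g\,\partial_y$ for some $g\in\kappa[x]$;
\item[(c)] $x$ and $y$ are polynomials of degree one in $u,v$.
\end{itemize}
\end{proposition}
\begin{proof}
We may assume that $\delta(x)\leq\delta(y)$. If the Jacobian matrix is zero, (b) holds. If it has rank one, we apply Lemma \ref{negative} and Proposition \ref{triangular}.

If it has rank two, the extension $\Frac(S)/\kappa(u,v)$ is both separable and purely inseparable. Since $S$ is integral over $\kappa[u,v]$, we get $S=\kappa[u,v]$. We then use van der Kulk's theorem in its usual form (cf.\ \cite{vdK}): if $\kappa[x,y]=\kappa[u,v]$, if $\deg_{u,v}x\leq\deg_{u,v}y$, and if $\deg_{u,v}y>1$, then the top form of $y$ is a scalar multiple of a power of that of $x$. This gives (a) or (c).
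\end{proof}

\section{Tameness of difference automorphisms}\label{s6}

We can now prove the main result.

\begin{theorem}\label{main}
Let $k$ be a difference field of characteristic zero. Every automorphism of $k\{x,y\}$ is a composite of the automorphisms \eqref{gen}.
\end{theorem}

We fix a coordinate system $(u,v)$. We order the commutative ring $\mathbb Z[\sigma^{\pm1}]$ by the sign of the leading coefficient. For $f\neq0$ in $R$ we write $f$ as a polynomial in the $u_i,v_i$, and we define $\delta_\sigma(f)$ as the greatest value on its monomials of
\[
\delta_\sigma\Bigl(\prod_iu_i^{a_i}v_i^{b_i}\Bigr):=\sum_i(a_i+b_i)\,\sigma^i\;\in\;\mathbb N[\sigma^{\pm1}]\;.
\]
One has $\delta_\sigma(ff')=\delta_\sigma(f)+\delta_\sigma(f')$ and $\delta_\sigma(\sigma f)=\sigma\,\delta_\sigma(f)$. For every $e$, the set $\sigma^{-e}\mathbb N[\sigma]$ is well ordered.

\subsection{A reduction lemma}

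\begin{lemma}\label{reduction}
Let $k$ have characteristic zero, and assume that $u,v\in R_+(x,y)$. After possibly exchanging $x$ and $y$, one of the following holds:
\begin{itemize}
\item[(A)] $\delta_\sigma(y-\lambda M)<\delta_\sigma(y)$ for some $\lambda\in k^\times$ and some monomial $M$ in $x_0,x_1,\ldots$;
\item[(B)] $u$ and $v$ are killed by a non-zero derivation $A\,\partial_{x_0}+B\,\partial_{y_0}$ with $A,B\in k[x_0,x_1,\ldots]$;
\item[(C)] $x$ and $y$ are polynomials of degree one in $u_0,v_0$.
\end{itemize}
\end{lemma}
\begin{proof}
We say that a difference polynomial has \emph{size} at most $n$ if its total degree is at most $n$ and its variables have indices in $[-n,n]$. Choose $n\geq2$ bounding the sizes of $u,v$ as polynomials in $x,y$, and of $x,y$ as polynomials in $u,v$. Let $\Phi_n$ be the assertion that the conclusion of the lemma holds, with $M,A,B$ of size at most $n$, for all coordinate systems $(u,v)$ in $R_+(x,y)$ satisfying these bounds. It involves finitely many coefficients, so it is a first order sentence about the base difference field.

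It is enough to prove $\Phi_n$ over $K_q$ for $p>n^2$. Indeed the sentence ``$(n^2)!=0$ or $\Phi_n$'' then holds in every $K_q$. By Theorem \ref{Hru}, $\Phi_n$ holds over an extension $\Omega$ of $k$. The three alternatives descend from $\Omega$ to $k$: in (A) the scalar $\lambda$ is a ratio of coefficients of $y$ and $M$, condition (B) is a linear system over $k$, and (C) is unaffected by the extension.

So let the base field be $K_q$, with $p>n^2$, and let $\kappa:=\overline{\mathbb F}_p$. Consider the $\kappa$-algebra homomorphism
\[
\eps:R\longrightarrow\kappa[x^{1/p^\infty},y^{1/p^\infty}]\;,\qquad x_i\mapsto x^{q^i}\;,\quad y_i\mapsto y^{q^i}\;.
\]
It satisfies $\eps(\sigma f)=\eps(f)^q$. Hence $\bar u:=\eps(u)$ and $\bar v:=\eps(v)$ lie in $S$, and $x^{q^n},y^{q^n}\in\kappa[\bar u,\bar v]$. Let $\delta$ be the degree function \eqref{deltap} attached to $(\bar u,\bar v)$. The uniqueness of expansions in base $q$ gives two facts.
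\begin{itemize}
\item Distinct monomials of degree less than $q$ have distinct images under $\eps$. This holds in the variables $x_i,y_i$, and also in the variables $u_i,v_i$.
\item Let $f\in R_+(x,y)$ have degree less than $q$ in the $u_i,v_i$. Then $\delta(\eps f)$ is the value of $\delta_\sigma(f)$ at $\sigma=q$. Moreover, evaluation at $q$ is strictly increasing on the elements of $\mathbb N[\sigma^{\pm1}]$ with coefficients less than $q$.
\end{itemize}
On $R_+(x,y)$ we also have $\eps\,\partial_{x_0}=\partial_x\,\eps$ and $\eps\,\partial_{y_0}=\partial_y\,\eps$. We apply Proposition \ref{radicial} to $(\bar u,\bar v)$. Case (c) gives (C) at once.

\emph{Case} (a). By Lemma \ref{leading}, the leading form of $\bar u$, say, is a scalar multiple of $(y-\lambda x^m)^l$. The monomial $y^l$ occurs in $\bar u$, so the digits of $l$ in base $q$ are at most $n<p$. Thus $l=q^jl'$ with $l'$ prime to $p$, and
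\[
(y-\lambda x^m)^l=\bigl(y^{q^j}-\lambda^{q^j}x^{mq^j}\bigr)^{l'}
\]
contains the monomial $x^{mq^j}y^{l-q^j}$ with non-zero coefficient. This monomial is the image of a monomial of $u$. Comparing the digits of $mq^j$ with those of $m$, we find that $x^m=\eps(M)$ for a monomial $M$ in $x_0,x_1,\ldots$ of size at most $n$. The polynomial $y-\lambda M$ has degree at most $n^2<q$ in the $u_i,v_i$. So the inequality $\delta(y-\lambda x^m)<\delta(y)$ gives (A).

\emph{Case} (b). If $\partial_{y_0}$ kills $u$ and $v$, then (B) holds. Otherwise $\partial_y$ does not kill both $\bar u$ and $\bar v$, so they are killed by some $\partial_x+g\,\partial_y$ with $g\in\kappa[x]$. For $f\in\{u,v\}$ write
\[
\partial_{x_0}f=\sum_H a_{f,H}\,H\;,\qquad\partial_{y_0}f=\sum_H b_{f,H}\,H\;,
\]
where $H$ runs over the monomials in the $y_i$, and $a_{f,H},b_{f,H}\in\kappa[x_0,\ldots,x_n]$. Then $\eps(a_{f,H})=-g\,\eps(b_{f,H})$ for all $f,H$. Choose $f',H'$ with $b_{f',H'}\neq0$, and set $A:=b_{f',H'}$ and $B:=-a_{f',H'}$. Each polynomial $A\,a_{f,H}+B\,b_{f,H}$ has degree at most $2n<q$ and is killed by $\eps$, so it is zero. This gives (B).
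\end{proof}

In case (B) the quotient $B/A$ could a priori have a denominator. The next lemma excludes this.

\begin{lemma}\label{denominator}
In case \emph{(B)}, the elements $u$ and $v$ are killed by $\partial_{y_0}$, or by $\partial_{x_0}+B\,\partial_{y_0}$ for some $B\in k[x_0,x_1,\ldots]$.
\end{lemma}
\begin{proof}
We may assume that $\partial_{y_0}$ does not kill both $u$ and $v$, and that $A,B$ are coprime. Then $A\neq0$, and the matrix $J:=\partial(u,v)/\partial(x_0,y_0)$ has rank one.

Let $e\geq0$ be minimal such that $x,y\in k[u_i,v_i:i\geq-e]$. If $e=0$, then $R_+(x,y)=R_+(u,v)$. Both $(x_0,y_0)$ and $(u_0,v_0)$ would then be systems of variables of this ring over its image under $\sigma$, and $J$ would be invertible. Hence $e\geq1$.

One of the derivations $\partial_{u_{-e}},\partial_{v_{-e}}$ of $R=k[u_i,v_i:i\in\mathbb Z]$ does not kill both $x$ and $y$. Call it $\Delta$. It kills $u$, $v$, and all the $x_i,y_i$ with $i\geq1$. By the chain rule $(\Delta x,\Delta y)$ lies in the kernel of $J$. So $(\Delta x,\Delta y)=T\cdot(A,B)$ with $T\neq0$, and $T\in R$ because $A,B$ are coprime. Therefore
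\[
\delta_\sigma(A)\leq\delta_\sigma(\Delta x)<\delta_\sigma(x)\;.
\]
On the other hand $\delta_\sigma(\prod_{i\geq0}x_i^{a_i})=(\sum a_i\sigma^i)\,\delta_\sigma(x)$, and these values are distinct for distinct monomials. So every non-constant element of $k[x_0,x_1,\ldots]$ has $\delta_\sigma\geq\delta_\sigma(x)$. Hence $A\in k^\times$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We keep $(u,v)$ fixed and modify $(x,y)$ by the maps \eqref{gen}. Replacing $x,y$ by $\sigma^{-i}x,\sigma^{-i}y$ for large $i$, we may assume that $u,v\in R_+(x,y)$. For some $e$ we then have
\begin{equation}\label{sandwich}
\sigma^eR_+(x,y)\;\subseteq\; R_+(u,v)\;\subseteq\; R_+(x,y)\;.
\end{equation}
So the transcendence degree $\rho$ of $R_+(x,y)$ over $R_+(u,v)$ is finite. We apply Lemma \ref{reduction} repeatedly.

In case (A) we replace $y$ by $y-\lambda M$. The ring $R_+(x,y)$ is unchanged, and $\delta_\sigma(x)+\delta_\sigma(y)$ decreases strictly.

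In case (B) we use Lemma \ref{denominator}. If $\partial_{y_0}$ kills $u$ and $v$, then $u,v\in R_+(x,\sigma y)$, since the characteristic is zero, and we replace $y$ by $\sigma y$. Otherwise choose $G\in k[x_0,x_1,\ldots]$ with $\partial_{x_0}G=B$, and set $y':=y-G$. Then $R_+(x,y')=R_+(x,y)$. On this ring $\partial_{x_0}+B\,\partial_{y_0}$ sends $x_0$ to $1$, and kills the $x_i$ with $i\geq1$ and the $y'_i$ with $i\geq0$. Hence $u,v\in R_+(\sigma x,y')$, and we replace $(x,y)$ by $(\sigma x,y')$. In both situations the ring $R_+(x,y)$ shrinks and $\rho$ decreases by one.

Thus case (B) is used finitely many times. The inclusions \eqref{sandwich} persist with the same $e$, so $\delta_\sigma(x)+\delta_\sigma(y)$ stays in the well ordered set $\sigma^{-e}\mathbb N[\sigma]$. Hence case (A) cannot be used infinitely many times in a row, and we reach case (C). Then $(x,y)$ and $(u,v)$ differ by an element of $GL_2(k)\ltimes k^2$, which is a composite of the maps \eqref{gen}. This proves Theorem \ref{main}.\hfill$\Box$

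\subsection{Consequences}

\begin{corollary}
Let $k$ have characteristic zero. The automorphism group of $k\{x,y\}$ is the amalgamated product of $\Aff$ and $\Tri$ over their intersection. Every automorphism has the same degree as its inverse.
\end{corollary}
\begin{proof}
This follows from Theorem \ref{main} and Lemma \ref{words}, since $\deg\tau^{-1}=\deg\tau$ for $\tau\in\Tri$.
\end{proof}

\begin{corollary}
Let $k$ have characteristic zero. Every $k$-automorphism of $k[x_i,y_i:i\geq0]$ commuting with $\sigma$ is a composite of elements of $GL_2(k)\ltimes k^2$ and of maps $(x,y)\mapsto(x,y+g)$ with $g\in k[x_0,x_1,\ldots]$.
\end{corollary}
\begin{proof}
Such an automorphism extends to $k\{x,y\}$, and it satisfies $R_+(u,v)=R_+(x,y)$. So $\rho=0$ in the proof of Theorem \ref{main}, and only the cases (A) and (C) occur.
\end{proof}

\end{document}
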